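\documentclass{amsart}
\usepackage{amssymb}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\Qb{\overline{\Q}}
\def\X{\mathcal{X}}
\def\pp{\mathfrak{p}}
\def\Car{\mathcal{C}}
\def\ep{\varepsilon}
\def\sll{\operatorname{sl}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcounter{noteno}
\newenvironment{Note}{\refstepcounter{noteno}\begin{small}\medbreak\par
\noindent{\bf Note~\thenoteno.}}{\hfill$\Box$\end{small}\par\medbreak}

\begin{document}

\title[Continued fractions of high degree]{Continued fractions of high degree,
Abelian integrals, and a crystallographic restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jacobi fractions whose denominators and numerators are polynomials in the depth,
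of degrees $r$ and $2r$, represent Laplace transforms of trigonometric, Jacobian
and Dixonian functions for $r=1,2,3$. Conrad and Flajolet asked what happens in
higher degrees. Suppose that $r\ge3$, that the coefficients are algebraic, and
that the exponential generating function is meromorphic slightly beyond its circle
of convergence. We prove that $r$ is $3$, $4$ or $6$, and that, up to scaling and
a shift of the depth, there are only finitely many such fractions in all degrees
together. An explicit example shows that degree $6$ occurs.
\end{abstract}

\maketitle

Since Stieltjes and Rogers it has been known that the Laplace transforms of $\tan$,
$\sec$, $sn$ and $cn$ have continued fractions whose coefficients are polynomials
in the depth. In 2005, Conrad and Flajolet~\cite{CF} went one degree higher. Dixon's
functions, which parametrize the Fermat cubic, give fractions with cubic
denominators and with numerators such as
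\[
(3n-2)^2(3n-1)^2(3n)^2 .
\]
They asked which special functions belong to $r$--repeated permutations for
$r\ge4$, and they closed their paper with the general problem of continued fractions
with polynomial coefficients of higher degree. One might expect an infinite ladder
of explicit fractions, with one rung for each Fermat curve. We show that the ladder
stops.

A \emph{polynomial fraction of degree $r$} is a formal power series
\begin{equation}\label{frac}
\sum_{n\ge0}\mu_nt^n=
\cfrac{1}{1-b(0)t-\cfrac{a(1)t^2}{1-b(1)t-\cfrac{a(2)t^2}{\ddots}}}\,,
\end{equation}
where $a,b\in\Qb[n]$, $\deg a=2r$, $\deg b\le r$, and $a(n)\ne0$ for
$n=1,2,\ldots$. No positivity is assumed. The $\mu_n$ count weighted Motzkin
paths~\cite{Fl80}, whence $|\mu_n|\le(Kn)^{rn}$ for some $K$. So the
\emph{exponential generating function}
\[
f(z)=\sum_{n\ge0}\mu_n\frac{z^{rn}}{(rn)!}
\]
is analytic at $0$. \emph{Scaling} replaces $(a,b)$ by $(c^2a,cb)$ with $c\neq0$,
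and \emph{translation} replaces $n$ by $n+c$, with $c$ algebraic in both cases.

\begin{definition}
A convergent power series is \emph{tame} if it is entire, or if it continues
analytically to a disc larger than its disc of convergence, slit radially outwards
from finitely many points of the circle of convergence, at each of which it has
either a pole or a convergent Puiseux expansion with algebraic coefficients.
\end{definition}

Every function meromorphic in $\C$ and regular at $0$ is tame, and so are the
natural higher analogues of Dixon's functions (Note~\ref{lund}). Derivatives of
tame functions are tame. Our results therefore cover equally the series
$\sum\mu_nz^{rn+k}/(rn+k)!$, for any integer $k\ge0$.

\begin{theorem}\label{main}
If a polynomial fraction of degree $r\ge3$ has a tame exponential generating
function, then:
\begin{itemize}
\item[$(i)$] $r$ equals $3$, $4$ or $6$;
\item[$(ii)$] $a(n)$ is a constant multiple of $\prod_{i=1}^{2r}(rn-\alpha-j_i)$,
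for some $\alpha$ and some integers $0\le j_i\le r$;
\item[$(iii)$] the polynomial $\sum_{0\le i<n}b(i)$ takes the same value at all the
roots of $a$;
\item[$(iv)$] up to scaling and translation, $(a,b)$ belongs to a fixed finite set.
\end{itemize}
\end{theorem}

The fractions of~\cite{CF} have $a(0)=0$, as there is no descent from altitude
zero. Under that condition, $(iv)$ leaves finitely many fractions up to scaling alone.
Part $(ii)$ shows that the runs of neighbouring integers observed in their
numerators are forced. Part $(i)$ is sharp. Degree $3$ is Dixon's case, degree $4$
is the classical lemniscatic case (Note~\ref{lemn}), and for degree $6$ we have the
following.

\begin{theorem}\label{six}
Let $\wp'^2=4\wp^3-16$, and let $\zeta_\wp$ be the associated Weierstra{\ss} zeta
function. Define $\mu_n$ by
\[
\frac{z}{96}\bigl(\wp(z)-\zeta_\wp(z)^2\bigr)=\sum_{n\ge0}\mu_n\frac{z^{6n+5}}{(6n+5)!}.
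\]
Then $\sum\mu_nt^n=1/(1-c_1t/(1-c_2t/(1-\cdots)))$, where
\[
c_{2n}=864\,n^2(2n+1)(3n+1)^3,\qquad c_{2n+1}=864\,(n+1)^2(2n+1)(3n+2)^3 .
\]
\end{theorem}

By contraction this is a polynomial fraction of degree $6$, with
$b(n)=c_{2n}+c_{2n+1}$ and $a(n)=c_{2n-1}c_{2n}$.

Earlier work in degree $r\ge3$ is of two kinds. There are explicit examples: the
quartic birth and death rates of Berg and Valent~\cite{BV}, and the cubic ones
of~\cite{CF} and of Gilewicz, Leopold, Ruffing and Valent~\cite{GLRV}. (See
also~\cite{BF} for a related elliptic fraction, and Cohen~\cite{Co} for a dictionary
of fractions of polynomial type.) There are also growth theorems in all degrees:
Valent's conjectures on the order and type of the associated moment problems were
settled by Romanov~\cite{Ro}, Berg and Szwarc~\cite{BS}, and Bochkov~\cite{Bo}.
Those results do not say which generating functions can occur.

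\medskip\noindent{\bf Plan of the paper.}
Section~\ref{curve-sec} attaches to a fraction an algebraic curve and a WKB series,
whose periods are of the kind studied by Voros~\cite{Vo}. Section~\ref{pole-sec}
reads these periods off a dominant singularity of $f$; by transcendence, tameness
makes all the higher ones vanish. Section~\ref{rigid-sec} solves a commutative
analogue of this vanishing problem. Section~\ref{modp-sec} passes from the original
problem to the commutative one by reduction modulo primes.
Theorems~\ref{main} and~\ref{six} are proved in Sections~\ref{list-sec}
and~\ref{six-sec}, and Section~\ref{connec-sec} returns to permutations.

\section{The curve of a fraction}\label{curve-sec}

From now on $r\ge3$, $\zeta=e^{2i\pi/r}$, and $a$ is made monic by scaling. The
letter $K$ denotes positive constants. Let $\beta$ be the coefficient of $n^r$
in $b$, and consider the curve
\[
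\X:\qquad Y^rg(\tau)=1,\qquad g(\tau)=\tau+\beta+\tau^{-1}.
\]
We call $\tau=0,\infty$ and the zeros of $g$ the \emph{special points}. The case
$\beta=\pm2$, in which $g$ has a double zero, is called \emph{confluent}.

The functions on $\X$ with poles only above special points form the ring
$R=\Qb[\tau^{\pm1},Y^{\pm1}]$, on which $\theta=\tau\,d/d\tau$ acts. Elements of
$\theta R$ are called \emph{exact}. The space $R/\theta R$ has finite dimension. Let
$R_e$ be the part of $R$ that is multiplied by $\zeta^e$ under $Y\mapsto\zeta Y$. For
$e\not\equiv0\pmod r$, a count of Euler characteristics gives
$\dim R_e/\theta R_e=2$, or $1$ in the confluent case. Set
\[
\omega_e=Y^e\,\frac{d\tau}{\tau}\quad(1\le e\le r-1),\qquad w=\int_0\omega_1 .
\]
The differential $\omega_1$ is always holomorphic. In the non-confluent case, $\X$ is
totally ramified above the four special points, and the $\omega_e$ are a basis of
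its holomorphic differentials.

\subsection{A flat sphere}
The metric $|\omega_1|$ on the $\tau$-sphere is flat, with cone angles $2\pi/r$
at $0,\infty$ and $2\pi(1-k/r)$ at a $k$-fold zero of $g$. These angles are less than
$2\pi$, so a shortest path has no special point in its interior.

\begin{lemma}\label{path}
There is a shortest path $\gamma$ from $0$ to $\infty$, invariant under
$\iota:\tau\mapsto1/\tau$, such that $\int_\gamma\omega_e\ne0$ for $1\le e\le r-1$.
\end{lemma}

\begin{proof}
Let $\gamma$ be any shortest path. As $\iota$ is an isometry, $\gamma$ and
$\iota\gamma$ either coincide or meet only at their ends. In the second case they
bound two bigons, each containing a zero of $g$ by Gauss--Bonnet. Then $\iota$
exchanges the two paths and the two bigons, which is absurd since it has fixed
points. So $\gamma=\iota\gamma$, and its midpoint is $\pm1$. By the symmetries
$(\tau,\beta)\mapsto(-\tau,-\beta)$ and $(\tau,\beta)\mapsto(\bar\tau,\bar\beta)$, we
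may assume that the midpoint is $1$ and that $\Im\beta\ge0$.

In the variable $v=\tau+1/\tau$, half of $\gamma$ is a shortest path from $\infty$ to
$2$ for the metric $|v+\beta|^{-1/r}|v^2-4|^{-1/2}|dv|$. Folding it into the closed
upper half-plane does not increase its length. For the shortest path so obtained,
$\int_\gamma\omega_e$ is a nonzero multiple of
$\int_2^\infty(v+\beta+i0)^{-e/r}(v^2-4)^{-1/2}\,dv$. The argument of this integrand
stays in $[-\pi e/r,0]$, so the integral is nonzero.
\end{proof}

Lift $\gamma$ to $\X$. For $S\in R$, a primitive of $S\,d\tau/\tau$ along $\gamma$
has, at each end, an expansion in powers of $\tau^{1/r}$. There is no logarithm if
$S$ is exact or lies in some $R_e$ with $e\not\equiv0$. In those cases we define
$\int_\gamma S\,d\tau/\tau$ as the difference of the two constant terms. It is
algebraic if $S$ is exact.

For $1\le i\le r-1$, let $\gamma_i$ be the closed cycle that goes out along $\gamma$
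and returns along its image under $Y\mapsto\zeta^iY$, avoiding both ends by small
arcs. Then
\begin{equation}\label{closed}
\oint_{\gamma_i}S\,\frac{d\tau}{\tau}=(1-\zeta^{ie})\int_\gamma S\,\frac{d\tau}{\tau}
\qquad(S\in R_e,\ e\not\equiv0).
\end{equation}
Hence \emph{the matrix of periods of the $\omega_e$ on the $\gamma_i$ is invertible}.
In particular $Y,\ldots,Y^{r-1}$ are linearly independent modulo $\theta R$.

\subsection{Two facts of transcendence}
We use two consequences of W\"ustholz's analytic subgroup theorem. Both concern a
meromorphic differential $\eta$ on a smooth projective curve, with the curve and
$\eta$ defined over $\Qb$.
\begin{itemize}
\item[(W1)] The period of $\eta$ on a closed cycle is zero or
transcendental~\cite{Wu}.
\item[(W2)] Suppose that $\eta$ has no residues and has zero periods on some cycles.
If no nonzero holomorphic differential has zero periods on all these cycles, then
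$\eta$ is exact.
\end{itemize}
For (W2), the subgroup theorem~\cite[Ch.~9]{HW} puts each cycle in the rational
homology of an abelian subvariety of the Jacobian on which the class of $\eta$
vanishes. The hypothesis forces the sum of these subvarieties to be the whole
Jacobian.

\begin{lemma}\label{trans}
If $S\in R_e$, $e\not\equiv0$, and $\int_\gamma S\,d\tau/\tau$ is algebraic, then $S$
is exact.
\end{lemma}

\begin{proof}
By~\eqref{closed} and (W1), the periods on all the $\gamma_i$ vanish. In the
non-confluent case there are no residues, by total ramification, and (W2) applies.
In the confluent case $S$ is a multiple of $Y^e$ modulo $\theta R$ (with $0<e<r$),
and this multiple is zero by Lemma~\ref{path}.
\end{proof}

\subsection{The WKB series}
Write $a=AC$, with $A$ and $C$ monic of degree $r$, and set
\[
L=\tau^{-1}A(\theta)+b(\theta)+C(\theta)\tau=g(\tau)\theta^r+\cdots,
\qquad\lambda=x^r .
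\]
The equation $L\psi=\lambda\psi$ has a formal solution
\[
\psi=\exp\int S\,\frac{d\tau}{\tau},\qquad S=S(x)=\sum_{j\ge0}S_jx^{1-j},\qquad S_0=Y .
\]
Each $S_j$ is obtained from the preceding ones by ring operations, by $\theta$, and
by multiplication by $Y/r$. Thus $S_j\in R_{1-j}$, its poles have order $O(j)$, and
at $\tau=0$ it lies in $s^{1-j}\Qb[[\tau]]$, where $s=\tau^{1/r}\sim Y$.

The Wronskian of the $r$ solutions $\psi(\zeta^ix)$ has a logarithmic derivative that
is independent of $x$. This gives
\begin{equation}\label{wronsk}
\sum_{i=0}^{r-1}S(\zeta^ix)=rS_1-\frac{\theta V}{V},\qquad V\in1+x^{-1}R[[x^{-1}]].
\end{equation}
So $S_j$ is exact whenever $j>1$ and $j\equiv1\pmod r$.

\begin{definition}
The triple $(A,b,C)$ is \emph{exact} if $S_j$ is exact for all $j\ge2$.
\end{definition}

Translation conjugates $L$ by a power of $\tau$. It changes only $S_1$, and so it
preserves exactness.

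\section{From a singularity to the periods}\label{pole-sec}

Define the orthogonal polynomials of~\eqref{frac} by $P_{-1}=0$, $P_0=1$, and
$P_{n+1}=(\lambda-b(n))P_n-a(n)P_{n-1}$. The linear form
$\langle\lambda^n\rangle=\mu_n$ satisfies
$\langle P_mP_n\rangle=\delta_{mn}\,a(1)\cdots a(n)$. Put
\[
G(\tau,x)=\sum_{n\ge0}\frac{P_n(x^r)\,\tau^n}{A(1)\cdots A(n)},
\qquad\hbox{so that}\qquad(L-\lambda)G=\frac{A(0)}{\tau}.
\]
A star will indicate that $A$ and $C$ are exchanged. Orthogonality becomes
\begin{equation}\label{orth}
\bigl\langle G(\tau,\cdot)\,G^*(\sigma,\cdot)\bigr\rangle=\frac1{1-\tau\sigma}.
\end{equation}
We shall compare the pole on the right with a singularity of $f$.

\subsection{Asymptotics of the generating function}
The next lemma follows Birkhoff's classical method~\cite{Bi}. We normalize $\psi$ by
taking all constant terms of $\log\psi$ at $\tau=0$ to be zero.

\begin{lemma}\label{asym}
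Let $\Gamma$ be a path from $0$ to $\tau$, polygonal in the coordinate $w$, with no
special point other than its origin. Continue $G$ along $\Gamma$.
\begin{itemize}
\item[$(a)$] $G$ is entire in $x$, and for every $\delta>0$,
\[
|G(\tau,x)|\le K_\delta\exp\Bigl(\delta|x|+\int_\Gamma\max_j\Re(\zeta^jx\,dw)\Bigr).
\]
\item[$(b)$] If $x\to\infty$ on a ray such that $|\arg(x\,dw)|<\pi/(4r)$ along
$\Gamma$, then $G\sim\kappa(x)\psi(\tau,x)$ to all orders. Here $\kappa(x)$ is a
nonzero constant times a power of $x$ times a series in $1+x^{-1}\Qb[[x^{-1}]]$.
\end{itemize}
Both statements hold locally uniformly in $\tau$, and for the $\tau$-derivatives too.
\end{lemma}

\begin{proof}
We have $|P_n(x^r)|\le(|x|+Kn)^{rn}$. The $n$th term of $G$ is therefore at most
\begin{equation}\label{crude}
\bigl(K|s|(1+|x|/n)\bigr)^{rn},
\end{equation}
and $|G|\le Ke^{K|xs|}$ for small $s$.

Truncate $S$ at a high order, and let $\psi_j$ be the resulting approximation to
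$\psi(\zeta^jx)$. The matrix $\Xi=(\theta^i\psi_j/((xY)^i\psi_j))_{0\le i,j<r}$ equals
$(\zeta^{ij})+O(|xY|^{-1})$. The vector $W=\Xi^{-1}(\theta^iG/(xY)^i)_i$ satisfies
\begin{equation}\label{system}
\theta W=\bigl(\operatorname{diag}(\theta\psi_j/\psi_j)+O(|xY|^{-M})\bigr)W+O(1),
\end{equation}
with $M$ as large as we wish. This holds uniformly on the part of $\Gamma$ where
$|xY|$ is large. Gronwall's lemma, started at a fixed point close to $0$,
gives~$(a)$.

For $(b)$, bend the beginning of $\Gamma$ so that $\xi=xs$ is positive there, and
consider the point where $\xi=|x|^{1/4}$. Write
$P_n(\lambda)=\sum_kq_k(n)\lambda^{n-k}$. The recurrence shows that
$|q_k(n)|\le(Kn^{r+1})^k$, and that $q_k(n)$ agrees for large $n$ with a polynomial
over $\Qb$. By~\eqref{crude}, the terms with $n>|x|^{1/2}$ contribute $O(1)$ to $G$.
For the others, $n^{r+1}/|\lambda|\le1/|x|$. Hence, at this point and to all orders,
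\[
G\sim\sum_k\lambda^{-k}G_k(\xi),\qquad
G_k(\xi)=\sum_n\frac{q_k(n)\,\xi^{rn}}{A(1)\cdots A(n)},
\]
and likewise for the $\theta^iG$. The function $G_0$ is a ${}_1F_r$. As
$\xi\to+\infty$ it has a differentiable expansion $c\,e^{r\xi}\xi^\alpha(1+\cdots)$
with $c\ne0$~\cite[\S16.11]{DLMF}. The series in $1/\xi$ has algebraic coefficients,
because of the differential equation of $G_0$. Up to a polynomial, $G_k$ is
obtained from $G_0$ by applying a polynomial in $\theta$.

The expansion of $G$ is thus a formal solution of $L\psi=\lambda\psi$ in
$c\,e^{r\xi}\xi^\alpha\,\Qb((\xi^{-1}))[[\lambda^{-1}]]$. Re-expanded with $s=\xi/x$,
the series $c\,x^\alpha\psi$ is another such solution. The formal solutions of
$A(\theta)y=\xi^ry$ with exponential factor $e^{r\xi}$ form a line. So the ratio of
our two solutions lies in $\Qb[[\lambda^{-1}]]$, and this defines $\kappa$.

At the chosen point we now have $W=\kappa\psi_0\cdot(1,0,\ldots,0)$, with relative
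error an arbitrarily high power of $1/x$. Beyond that point every $|\psi_j/\psi_0|$
is nonincreasing, and $\psi_0$ is exponentially large. Gronwall's lemma, applied to
$W/\psi_0$ in~\eqref{system}, carries the estimate to the end of $\Gamma$.
\end{proof}

\subsection{The dominant singularity}

\begin{proposition}\label{tame}
If $f$ is tame, then $(A,b,C)$ is exact.
\end{proposition}

\begin{proof}
Let $\rho$ be the radius of convergence of $f$, and let $d$ be the length of
$\gamma$. For an entire function $\Theta(x)=\sum\Theta_nx^{rn}$ of exponential type
less than $\rho$, we have
\begin{equation}\label{polya}
\langle\Theta\rangle=\sum\Theta_n\mu_n=\frac1{2i\pi}\oint f(u)\widehat\Theta(u)\,du,
\qquad\widehat\Theta(u)=\int_0^\infty\Theta(x)e^{-ux}\,dx,
\end{equation}
the last integral being taken along $ux>0$. By P\'olya's
theorem~\cite[Ch.~5]{Boas}, $\widehat\Theta$ is holomorphic outside a convex compact
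set $\mathcal P$ as soon as
$\log|\Theta(x)|\le\max_{u\in\mathcal P}\Re(ux)+o(|x|)$.

Take $\Theta=G(\tau,\cdot)G^*(\sigma,\cdot)$. By~\eqref{crude},
identity~\eqref{orth} holds for small $\tau,\sigma$. It persists under analytic
continuation as long as the type of $\Theta$ stays below $\rho$. If $\rho>d$,
Lemma~\ref{asym}$(a)$ lets us move $\tau$ along $\gamma$ up to $1/\sigma$, for a
suitable small $\sigma$, which is absurd. Hence $\rho\le d$.

\smallskip\emph{Step 1: localization.}
Let $|z_0|=\rho$. Let $\Gamma$ be a path from $\tau=0$, with no special point between
its ends, made of two segments with increments $w_1,w_2$. Assume that $w_1+w_2=z_0$
and $|\arg(w_i/z_0)|<\pi/(4r)$. Take $\tau_1$ on $\Gamma$ near its end, and define a
small $\sigma$ by $w(\sigma)=z_0-w(\tau_1)$.

As $\tau$ runs along $\Gamma$ to $\tau_1$, Lemma~\ref{asym}$(a)$ allows us to take for
$\mathcal P$ the convex hull of the points $\zeta^iw_1+\zeta^jw_2$. It also shows that
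the type of $\Theta$ is less than $\rho$ before $\tau_1$ is reached. This
$\mathcal P$ meets the circle $|u|=\rho$ only at the points $\zeta^iz_0$.

Push the contour in~\eqref{polya} to a larger circle, with loops around the slits.
The outer circle, and the loops not issuing from the $\zeta^iz_0$, stay away from
$\mathcal P$. Their contribution is $C^\infty$ in $\tau$ up to $\tau_1$. The $r$
remaining loops contribute equally. So, modulo $C^\infty$ functions,
\begin{equation}\label{local}
\frac1{1-\tau\sigma}\equiv r\int_0^\infty\Theta(x)e^{-z_0x}H(x)\,dx,\qquad
H(x)=\frac1{2i\pi}\int_{\rm loop}f(u)e^{-(u-z_0)x}\,du .
\end{equation}
If $f$ is regular at $z_0$, then $H=0$. At a pole, $H$ is a nonzero polynomial. In
general, by Hankel's formula, a term $(z_0-u)^{-\alpha}$ of $f$ contributes
$\pm x^{\alpha-1}/\Gamma(\alpha)$ to the asymptotic expansion of $H$, with a fixed
sign.

\smallskip\emph{Step 2: comparison of singular parts.}
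Put $h=w(\tau_1)-w(\tau)$. By Lemma~\ref{asym}$(b)$, the integrand in~\eqref{local}
expands as $e^{-xh}m(x)\sum_i\chi_i(x)h^i$, where
\begin{equation}\label{symbol}
m(x)=\kappa(x)\kappa^*(x)H(x)\,\psi(\tau_1,x)\psi^*(\sigma,x)e^{-z_0x}.
\end{equation}
Here $\chi_0=1$, and each $\chi_i$ is a fixed element of $R[[x^{-1}]]$ evaluated at
$\tau_1$. Integrating by parts, we may replace the integrand, to any finite order of
smoothness, by $e^{-xh}\tilde m(x)$, where
\[
\tilde m=\sum_{i\ge0}\partial_x^i(\chi_im).
\]
The map $m\mapsto\tilde m$ is triangular with unit diagonal. A term $x^{\alpha-1}$ of
$\tilde m$ produces a nonzero multiple of $h^{-\alpha}$, or of $h^{-\alpha}\log h$ if
$-\alpha$ is a nonnegative integer. These terms are not smooth, and they cannot
cancel one another. We conclude that \emph{$f$ is singular at $z_0$ if and only if
$\tau_1\sigma=1$}. In that case $\tilde m$ is a nonzero constant. Then $m$ is a
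constant times a fixed series of $1+x^{-1}R[[x^{-1}]]$, evaluated at $\tau_1$.

First let $z_0$ be a singularity of $f$. The values of $w$ at special points form a
countable set, so $\Gamma$ can be chosen with length arbitrarily close to $\rho$.
Since $\tau_1\sigma=1$ for all $\tau_1$ near its end, $\Gamma$ ends at $\infty$.
Therefore $\rho=d$.

We may now take $\Gamma=\gamma$ and $z_0=\int_\gamma\omega_1$. By the symmetry of
$\gamma$ we have $\sigma=1/\tau_1$, so this $z_0$ is singular. Then~\eqref{symbol}
shows that $H\sim c\,x^\alpha\exp\sum_{j\ge1}\ell_jx^{-j}$ with $c\ne0$. Take the
logarithm of~\eqref{symbol}, extract the coefficient of $x^{1-j}$, and take constant
terms as $\tau_1\to\infty$. The result is
\begin{equation}\label{key}
\ell_{j-1}+\int_\gamma S_j\,\frac{d\tau}{\tau}\ \in\ \Qb\qquad(j\ge2).
\end{equation}

\smallskip\emph{Step 3: the $\ell_j$ are algebraic.}
For a Puiseux expansion with algebraic coefficients this is clear, since the
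exponents occurring in $H$ differ by integers. At a pole, $-j\ell_j=\sum_in_ix_i^j$,
where the $x_i$ are the distinct nonzero roots of $H$ and the $n_i$ are their
multiplicities. By~\eqref{key}, these power sums span a finite-dimensional space
over $\Qb$. Inverting a Vandermonde matrix, we see that so do the powers of each
$x_i$. Hence the $x_i$ are algebraic, and so are the $\ell_j$.

Lemma~\ref{trans} and~\eqref{wronsk} now show that every $S_j$ with $j\ge2$ is exact.
\end{proof}

\section{A rigidity property of hyperelliptic curves}\label{rigid-sec}

In this section $\theta$ is replaced by a commuting variable $N$. A second parameter
$\ep$ is included because reduction modulo $p$ will produce one.

Fix $\beta$ and an integer $e$ with $1\le e\le r-1$. In the confluent case assume
that $2e<r$. Consider an equation over $\Qb$ of the form
\begin{equation}\label{E}
\frac{\hat A(N)}{\tau}+\beta N^r+b_1N^{r-1}+\hat C(N)\tau=U,\qquad
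U=\sum_{i=2}^ru_i(X,\ep)N^{r-i}.
\end{equation}
Here $\hat A,\hat C$ are monic of degree $r$, each $u_i$ is a polynomial of degree at
most $i$, and $U|_{\ep=0}-X^r$ does not depend on $X$. For large $X$ there is a root
\[
N=XY+\sum_{d\ge1}\sum_{m=0}^dN_{d,m}\,\ep^mX^{1-d},\qquad N_{d,m}\in R .
\]
Call~\eqref{E} \emph{straight with slope $c$} if $N_{1,1}-cY^e$ and all the $N_{d,m}$
with $d\ge2$ are exact.

\begin{proposition}\label{rigid}
If~\eqref{E} is straight with slope $c$, then it is the equation
\[
g(\tau)(N-N_0)^r=(X+c\ep)^r
\]
for some constant $N_0$. Moreover $c=0$ unless $e=1$.
\end{proposition}

With $y=\hat C\tau-\hat A/\tau$, equation~\eqref{E} becomes the hyperelliptic curve
\[
y^2=\Delta(N):=(U-\beta N^r-b_1N^{r-1})^2-4\hat A\hat C .
\]
The derivatives of $N\,d\tau/\tau$ at fixed $\tau$ are
\[
\eta_X=-\partial_XU\,\frac{dN}{y},\qquad\eta_\ep=-\partial_\ep U\,\frac{dN}{y}.
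\]
The \emph{area} of a differential $\eta$ is the integral of $|\eta|^2$ over the curve.
The proof of Proposition~\ref{rigid} rests on the following lemma.

\begin{lemma}\label{flat}
Let~\eqref{E} be straight, and fix $\ep\in\{0,1\}$. Suppose that
$\eta\in\{\eta_X,\eta_\ep\}$ is holomorphic for generic $X$. Then, outside a finite
set of values of $X$, all its periods are locally constant and its area is constant.
\end{lemma}

\begin{proof}
For large $X$ the cycles $\gamma_i$ lift to the curve. By straightness, the periods of
$\eta$ on them are those of $\omega_1$ or of $c\,\omega_e$. Every holomorphic
differential is a combination of the $N^kdN/y$ with $0\le k\le r-2$. After rescaling,
these tend on the $\gamma_i$ to $\omega_{k+1}$ as $X\to\infty$. So, for large $X$, no
nonzero holomorphic differential has zero periods on all the $\gamma_i$.

At generic large algebraic $X$, we may therefore apply (W2) to $\partial_X\eta$, which
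has no residues. It is exact. Thus all periods of $\eta$ have zero derivative on a
dense subset of a neighbourhood of infinity, and everywhere by analytic continuation.
The periods determine the area, by Riemann's bilinear relations.
\end{proof}

\subsection{The case $\ep=0$}
Here $\Delta=(\lambda-\lambda_+)(\lambda-\lambda_-)$, with $\lambda=X^r$,
$\lambda_\pm=B\pm2\sqrt{\hat a}$, $\hat a=\hat A\hat C$, and a polynomial
$B(N)=\beta N^r+\cdots$. For generic $\lambda$, $\Delta$ is squarefree of degree at
least $r$. So $\eta_X=-rX^{r-1}dN/y$ is holomorphic, and Lemma~\ref{flat} gives
$\int_\C d^2N/|\Delta|=K|\lambda|^{2/r-2}$. Consequently
\begin{equation}\label{area}
\int_\C I(N)\,d^2N=K\delta^{2/r},\qquad
I(N):=\int_{|\lambda|\le\delta}\frac{d^2\lambda}{|\lambda-\lambda_+|\,|\lambda-\lambda_-|}.
\end{equation}
Let $\Lambda=\max|\lambda_\pm|$, which is comparable to $|B|+|\hat a|^{1/2}$, and let
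$\delta\le1$. Where $\Lambda\ge2\delta$ we have $I\le K\delta/\Lambda$. The region
$\Lambda\le2\delta$ is bounded, and there $I\le K\log(2+1/|\hat a|)$. So, for any
$0<t\le1$,
\[
I\le K(\delta/\Lambda)^t\log(2+1/|\hat a|).
\]
Suppose that $\Lambda$ vanishes everywhere to order at most $r-\frac12$. Choose $t$
with $2/r<t<2/(r-\frac12)$. The bound is then integrable, both at the zeros of
$\Lambda$ and at infinity, and it contradicts~\eqref{area} as $\delta\to0$. So
$\Lambda$ vanishes to order $r$ at some $N_0$. This means that
$\hat A=\hat C=(N-N_0)^r$ and $B=\beta(N-N_0)^r$.

\subsection{The dependence on $\ep$}
Translate $N$ so that $N_0=0$. Equation~\eqref{E} now reads $gN^r=U$. The coefficient
of $\ep^mX^{i-d}$ in $u_i$ enters $N_{d,m}$ linearly, with the factor $Y^{r+1-i}/r$,
and all other contributions to $N_{d,m}$ come from smaller $d$. Since
$Y,\ldots,Y^{r-1}$ are independent modulo $\theta R$, induction on $d$ shows that $U$
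is determined by $c$ and $e$, and that $u_i$ is homogeneous of degree $i$. If $c=0$
or $e=1$, uniqueness gives $U=(X+c\ep)^r$, as required. So assume that $c\ne0$ and
$e\ne1$. We seek a contradiction.

In the confluent case $u_2=0$. Indeed, by uniqueness, the terms of $U$ of order at
most $2$ in $\ep$ are found by substituting $N=XY+c\ep Y^e$ in $gN^r=(N/Y)^r$. Their
degree in $N$ is at most $2(e-1)\le r-3$.

Set $\ep=1$. For generic $X$, the two factors of
\[
\Delta=\bigl(U-(\beta+2)N^r\bigr)\bigl(U-(\beta-2)N^r\bigr)
\]
are coprime. At a $k$-fold root of either factor, $\partial_XU$ and $\partial_\ep U$
vanish to order at least $k-1$. At infinity, their quotients by $y$ are
$O(|N|^{-3/2})$. So $\eta_X$ and $\eta_\ep$ are square integrable, hence holomorphic,
and Lemma~\ref{flat} applies to both.

Their periods are constant and linearly independent, because $\omega_1$ and
$c\,\omega_e$ are independent on the $\gamma_i$. By homogeneity,
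$N\,d\tau/\tau=X\eta_X+\eta_\ep$. The area of $N\,d\tau/\tau$ is therefore bounded
below by a positive constant. On the other hand, every root of $gN^r=U$ satisfies
$|N|\le2\max_i|u_i/g|^{1/i}$. The integral $\int|g|^{-2/i}d^2\tau/|\tau|^2$ is finite
for $i\ge2$, or for $i\ge3$ in the confluent case. It follows that the $u_i(X,1)$
have no common zero.

The polynomial $u_r(X,1)$ is monic of degree $r$. Let $X_0$ be one of its roots. At
$X=X_0$, the polynomial $U$ vanishes at $N=0$ to some order $k$ with $1\le k\le r-2$.
Put $X=X_0+h$ and let $h\to0^+$. Then $k$ roots of $U$ tend to $0$, and they are
nonzero Puiseux series in $h$. Let $c_0h^q$ be the leading term of one of the
largest, and let $n$ be the number of roots with this leading term. For a small
fixed $t>0$, consider the annulus
\[
h^{q+2t}\le|N-c_0h^q|\le h^{q+t}.
\]
On it $|U|\ge Kh^{k(q+2t)}$, which is much larger than $|N|^r$. So $y\sim\pm U$ there.
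The other roots contribute $O(1/h)$ to $\partial_XU/U$, and hence
\[
\eta_X\sim\pm\,nqc_0h^{q-1}\,\frac{dN}{N-c_0h^q}.
\]
The period of $\eta_X$ around the annulus is constant, which forces $q=1$. But then
its area on the annulus grows like $\log(1/h)$, contradicting Lemma~\ref{flat}.
Proposition~\ref{rigid} is proved.\qed

\section{An excursion modulo $p$}\label{modp-sec}

Let $(A,b,C)$ be exact, and let $\K$ be a number field containing $\zeta$, the
coefficients of $b$, and the roots of $a$. We reduce modulo a prime $\pp$ of $\K$
above a large prime $p$. The local ring $\mathcal O$ has uniformizer $p$ and residue
field $\F$. The rings $R_{\mathcal O}$ and $R_\F$ are defined like $R$; they have the
basis $Y^j,\tau Y^j$ $(j\in\Z)$. All the $S_j$ lie in $R_{\mathcal O}$.

Let $\nu$ be an indeterminate. On the cycle $\Z/p\Z$, give vertex $i$ the weight
$b(\nu+i)-\lambda$ and edge $\{i-1,i\}$ the weight $-a(\nu+i)$. Let $B_p$ be the sum,
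over all matchings, of the product of the weights of the chosen edges and of the
uncovered vertices. It is invariant under $\nu\mapsto\nu+1$, so it is a polynomial in
$\lambda$ and $\mathsf N=\nu^p-\nu$.

Define $e$ by $ep\equiv1\pmod r$ and $0<e<r$. Let $h_p\in\F$ be the constant term of
the Laurent polynomial $g^{(ep-1)/r}$.

\begin{proposition}\label{modp}
For all but finitely many $\pp$, there is a constant $\mathsf N_0$ such that
\[
\prod_{i\in\Z/p\Z}a(\nu+i)=(\mathsf N-\mathsf N_0)^{2r},\qquad
B_p=\beta^p(\mathsf N-\mathsf N_0)^r-(x^p-h_px)^r .
\]
Moreover $h_p=0$ unless $p\equiv1\pmod r$.
\end{proposition}

The proof uses the Cartier operator and the $p$-curvature, for which
see~\cite[\S7]{Ka}.

\subsection{The Cartier operator}
In characteristic $p$, define $\Car$ by $(\Car S)^p=S-\theta^{p-1}S$. This is the
Cartier operator acting on $S\,d\tau/\tau$. It is additive, and
\[
\Car(\theta h)=0,\qquad\Car(h^pS)=h\,\Car S,\qquad\Car(h^{p-1}\theta h)=\theta h .
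\]
Writing $Y=Y^{ep}g^k$ with $k=(ep-1)/r<p$, we get $\Car Y=h_p^{1/p}Y^e$. In the
confluent case $h_p=\pm\binom{2k}{k}$, which vanishes unless $2e<r$.

\begin{lemma}\label{cartier}
Fix $D$. For large $p$ and $2\le j\le Dp$, we have $\Car S_j=\theta h$ for some
$h\in R_\F$ whose pole orders are bounded independently of $\pp$ and $j$.
\end{lemma}

\begin{proof}
Write $S_j=\theta\phi$ over $\K$. The poles of $\phi$ have order $O(j)$. Choose the
additive constant in $\phi$, and an integer $m\ge0$ as small as possible, so that
$p^m\phi\in R_{\mathcal O}$. If $m=0$, then $\Car S_j=0$. Otherwise $\theta$ kills
$p^m\phi$ modulo $p$, so $p^m\phi=h^p+p\phi_1$ with $h,\phi_1\in R_{\mathcal O}$. The
reduction of $h$ is nonconstant, by minimality, and its poles have order $O(D)$. So it
is not a $p$th power when $p$ is large. Now
$p^{m-1}S_j=h^{p-1}\theta h+\theta\phi_1$, whence $\Car(p^{m-1}S_j)=\theta h\ne0$.
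Thus $m=1$, and the lemma follows.
\end{proof}

Fix finitely many linear forms on $R$, defined over $\K$, whose common kernel is
$\theta R$. Call them the \emph{test forms}. Elements of bounded pole order involve
only finitely many basis elements. On these the test forms can be reduced modulo any
large $p$, and they then kill the elements $\theta h$ of Lemma~\ref{cartier}.

\subsection{The $p$-curvature}
On $\F(\X)((x^{-1}))$, let $\tau$ act by multiplication and let $\theta$ act as
$\theta+S$. Then $L-\lambda$ kills the element $1$. The space has dimension $p$ over
$\F(\X)^p((x^{-1}))$. By Jacobson's formula, $\theta^p-\theta$ acts as the scalar
\[
\mathsf N(x)=S^p+\theta^{p-1}S-S
=\sum_{j\ge0}\bigl(S_j^p\,x^{p(1-j)}-(\Car S_j)^p\,x^{1-j}\bigr).
\]
After extending scalars, take an eigenvector $v$ of $\theta+S$ with eigenvalue $\nu$.
The $\tau^iv$, $0\le i<p$, have eigenvalues $\nu+i$ and form a basis. In this basis
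$L-\lambda$ is a cyclic tridiagonal matrix. Its determinant vanishes:
\begin{equation}\label{det}
\tau^{-p}\prod_iA(\nu+i)+B_p+\tau^p\prod_iC(\nu+i)=0
\qquad\hbox{at }\mathsf N=\mathsf N(x).
\end{equation}
Since $\prod_i(\nu+i-\alpha)=\mathsf N-(\alpha^p-\alpha)$, both products are monic of
degree $r$ in $\mathsf N$.

In $B_p$, the coefficient of $\mathsf N^{r-i}$ has degree at most $ip$ in $x$, and the
coefficient of $\lambda^p$ is $-1$. The coefficient of $\mathsf N^r$ is $\beta^p$, by
the leading order of~\eqref{det} in $x$. That of $\mathsf N^{r-1}$ does not depend on
$x$. Indeed, the roots of~\eqref{det} are the $\mathsf N(\zeta^ix)$, and their sum is
independent of $x$ by~\eqref{wronsk}, because the additive map
$S\mapsto S^p+\theta^{p-1}S-S$ kills logarithmic derivatives.

Now take $p$th roots of all coefficients, keeping $x$ fixed, and put $X=x^p$. We
obtain an equation of the form~\eqref{E}, in which the $u_i$ are for the moment
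polynomials in $x^r$. It has the root
\begin{equation}\label{root}
N=XY+cxY^e+(S_1-\Car S_1)+\sum_{j\ge2}\bigl(S_jX^{1-j}-x^{1-j}\Car S_j\bigr),
\qquad c=-h_p^{1/p}.
\end{equation}

\subsection{Straightness}
We claim that $u_i$ is a polynomial of degree at most $i$ in $X$ and $\ep=x$. Put
$v_i=u_i/X^i-\delta_{ir}$, a polynomial in $1/x$ of degree at most $ip$ without
constant term. The ratio $N/X$ is a power series in $x^{-p}$ and the $v_i$. Its part
linear in the $v_i$ alone is $\frac1r\sum v_iY^{r+1-i}$.

Let $\Sigma$ be the additive monoid generated by $p$ and $p-1$. Suppose that $x^{-n}$
occurs in some $v_i$ with $n\notin\Sigma$, and take the least such $n$. No product of
lower terms can give $x^{-n}$. So the coefficient of $x^{-n}$ in $N/X$ is a nonzero
combination of $Y,\ldots,Y^{r-1}$. By~\eqref{root} and Lemma~\ref{cartier}, the test
forms kill this coefficient, which is impossible for large $p$.

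Hence only exponents $n=dp-m$ with $0\le m\le d$ occur. For $p>r+1$, the inequality
$n\le ip$ forces $d\le i$. The corresponding term of $u_i$ is a multiple of
$\ep^mX^{i-d}$, which proves the claim. A term with $m=0$ must be a power of $x^r$, so
it is a constant or $X^r$. Our equation thus has exactly the shape required
in~\eqref{E}.

Fix $D$. For $p>D+1$, each monomial $\ep^mX^{1-d}$ with $m\le d\le D$ is a power of $x$
that arises from no other pair $(d,m)$. So~\eqref{root} and Lemma~\ref{cartier} show
that, for large $p$, the test forms kill $N_{1,1}-cY^e$ and the $N_{d,m}$ with
$2\le d\le D$.

Straightness is a system of polynomial equations in $c$ and the finitely many
coefficients of~\eqref{E}. So is the conclusion of Proposition~\ref{rigid}, since $N_0$
is the mean of the roots of $\hat A$. By the Nullstellensatz, that conclusion follows
from the equations with $d\le D$, for some $D$, and the implication survives modulo
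almost every $\pp$. Apply this for each of the finitely many $e$, replacing $e$ by $1$
when $c=0$. Raising the coefficients to the $p$th power gives
Proposition~\ref{modp}.\qed

\section{The finite list}\label{list-sec}

We now prove Theorem~\ref{main}. By Proposition~\ref{tame}, it suffices to prove
$(i)$--$(iv)$ for exact triples.

\subsection{The crystallographic restriction}
We use a theorem of Bost~\cite[Thm.~2.3]{Bost}, which extends work of D.~and
G.~Chudnovsky: \emph{a Lie subalgebra of the Lie algebra of an algebraic group over a
number field is the Lie algebra of an algebraic subgroup if its reductions at almost
all primes are closed under $p$th powers.}

By Proposition~\ref{modp}, the Cartier operator maps $\omega_1$ to a multiple of itself
for almost every $\pp$. This operator is dual to the $p$th power map on the Lie
algebra of the Jacobian of $\X$. So Bost's theorem applies to the hyperplane
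$\ker\omega_1$, and $\omega_1$ is pulled back from an elliptic curve $E$. Its periods
therefore form a lattice in $\C$. This lattice is stable under multiplication by
$\zeta$, so $r\in\{3,4,6\}$. This proves $(i)$.

We also see that $E$ has complex multiplication by $\Q(\zeta)$. By Deuring's criterion
its reduction is ordinary when $p\equiv1\pmod r$, so that $h_p\ne0$ for all large such
$p$.

\subsection{Cutting the fraction into blocks}
Translate so that $a(0)=0$. Then $\mathsf N_0=0$, and every root $\alpha$ of $a$
satisfies $\alpha^p\equiv\alpha$ modulo almost every $\pp$. By Chebotarev's theorem,
the roots are rational.

Modulo $p$, a vanishing numerator cuts a continued fraction. This is the device behind
Flajolet's congruences~\cite{Fl82}. At $\nu=0$ the roots of $a$ cut the cycle
$\Z/p\Z$ into segments, and $-B_p=(x^p-h_px)^r$ is the product of the characteristic
polynomials of the corresponding tridiagonal matrices. Let $\alpha\ne\alpha'$ be roots
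of $a$, represented modulo $p$ by integers $n<n'<n+p$. Let $J$ be the tridiagonal
matrix with diagonal $b(n),\ldots,b(n'-1)$ and with off-diagonal products
$a(n+1),\ldots,a(n'-1)$. Then
\begin{equation}\label{divides}
\det(\lambda-J)\quad\hbox{divides}\quad(x^p-h_px)^r .
\end{equation}

The total weight of the closed Motzkin walks of length $k$ from altitude $i$, with no
floor, is a polynomial in $i$ of degree at most $rk$. Let $T_k$ be its indefinite sum,
with $T_k(0)=0$. Thus $T_1(n)=\sum_{0\le i<n}b(i)$. If $rk+1<p$, then $T_k$ has
$\pp$-integral coefficients, and
\[
\operatorname{tr}J^k\equiv T_k(\alpha')-T_k(\alpha)\pmod\pp .
\]
For $p\equiv-1\pmod r$ we have $h_p=0$, so $J$ is nilpotent. There are infinitely many
such primes. Hence, in characteristic zero,
\begin{equation}\label{nil}
T_k(\alpha')=T_k(\alpha)\qquad\hbox{for every }k\ge1.
\end{equation}
The case $k=1$ is $(iii)$.

Next take a large prime $p=rq+1$. By~\eqref{divides}, the eigenvalues of $J$ are $0$,
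with multiplicity $\epsilon\in\{0,1\}$, and the $q$ distinct roots of $\lambda^q=h_p$,
each with multiplicity at most $r$. By~\eqref{nil}, $\operatorname{tr}J^k=0$ for
$1\le k<q$. By Fourier inversion these $q$ multiplicities are congruent modulo $p$, so
they have a common value $j\in[0,r]$. Therefore $n'-n=\epsilon+jq$, that is,
\[
\alpha'-\alpha\equiv\epsilon-j/r\pmod p .
\]
For large $p$ this is an equality. So all differences of roots lie in
$\frac1r\Z\cap[-1,1]$, which is $(ii)$.

\subsection{Finiteness}
Fix $r$ and $\beta$. By a translation, make the coefficient of $n^{r-1}$ in $A$ vanish.
Give weight $i$ to the coefficients of $n^{r-i}$ in $A$, $b$ and $C$. Then $S_j$ is a
polynomial of weight at most $j$ in these coefficients. Its part of weight $j$ is the
coefficient $N_{j,0}$ for the commutative equation $A(N)/\tau+b(N)+C(N)\tau=X^r$.

By Proposition~\ref{rigid}, the top-weight parts of the equations of exactness have the
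origin as their only common zero. They therefore generate an ideal of finite
codimension, and so do the equations themselves. Each $\beta$ thus gives finitely many
exact triples.

It remains to see that only finitely many $\beta$ occur. For $\beta\ne\pm2$, exactness
is a Zariski closed condition on $\beta$ and the other coefficients jointly. Indeed,
for $e\not\equiv0$, the space $R_e$ is spanned by the powers $g^t$ with $t\in-e/r+\Z$
and by the exact elements $g^t\theta g$. The identity
\[
\theta(g^{t-1}\theta g)=t\,g^t-(2t-1)\beta g^{t-1}+(t-1)(\beta^2-4)g^{t-2}
\]
reduces the powers to two consecutive ones, which form a basis of $R_e/\theta R_e$.
By Chevalley's theorem, the set of $\beta$ that occur is finite or cofinite in $\Qb$.

It is not cofinite. Take $\beta=1/\ell$, with $\ell\ge5$ prime. With $Z=\beta^{1/r}Y$,
the curve $\X$ has the model $y^2=(1-Z^r)^2-4\ell^2Z^{2r}$. Modulo $\ell$ this is a pair
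of rational curves crossing at $r$ points. The Jacobian thus has purely toric
reduction. It cannot have an elliptic quotient with complex multiplication, since such
a curve has potentially good reduction. So none of these $\beta$ occurs, and
Theorem~\ref{main} is proved.\qed

\section{A sextic fraction}\label{six-sec}

As in~\cite[\S2]{CF}, we obtain the fraction from differential recurrences. Suppose
that power series $F_{-1},F_0,F_1,\ldots$ satisfy
\begin{equation}\label{chain}
F_j^{(d_j)}=F_{j-1}+c_{j+1}F_{j+1},\qquad F_j=O(z^{d_j}),\qquad d_j+d_{j+1}=r
\end{equation}
for $j\ge0$, with increasing orders of vanishing. The formal Laplace transform turns
$F_j^{(d_j)}$ into $x^{d_j}$ times the transform of $F_j$. So the ratio of the
transforms of $F_0$ and $F_{-1}$ is $x^{-d_0}$ times the Stieltjes fraction with
coefficients $c_j$, in the variable $t=x^{-r}$.

\begin{Note}\label{lemn}\emph{The lemniscate.}
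If $\sll'^2=1-\sll^4$, then $(\sll^m)''=m(m-1)\sll^{m-2}-m(m+1)\sll^{m+2}$. Laplace
transformation of these relations for odd $m$ gives the fraction of $\sll$, with
$c_j=-(2j-1)(2j)^2(2j+1)$. It contracts to a polynomial fraction of degree $4$. Up to
sign, these are the rates studied in~\cite{BV}.
\end{Note}

\begin{proof}[Proof of Theorem~\ref{six}]
We have $\wp=z^{-2}+\frac47z^4+\cdots$ and $\wp''=6\wp^2$. For $m\ge0$, let
$e_m\in z^m(1+z^6\Q[[z^6]])$ be the solution of Lam\'e's equation
$e_m''=m(m-1)\wp\,e_m$. Thus $e_0=1$ and $e_1=z$. There are two ladder relations, the
second for $m\ge3$:
\[
\wp e_m'+\tfrac m2\wp'e_m=\tfrac{4m(m+2)}{2m+5}\,e_{m+3},\qquad
\wp e_m'-\tfrac{m-1}2\wp'e_m=(2m-1)\,e_{m-3}.
\]
To check them, differentiate each left side twice and compare leading terms. Set
\[
\Psi_m=e_me_{m+1},\qquad
\Phi_m=\frac{(m+1)e_m'e_{m+2}+m\,e_me_{m+2}'}{m(2m+3)}.
\]
Both series start with $z^{2m+1}$.

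With $u=e_m$ and $v=e_{m+2}$, the second derivative of $(m+1)u'v+muv'$ is
\[
2(2m+1)\Bigl[(m+1)^2\bigl(\wp u'+\tfrac m2\wp'u\bigr)v
+m^2u\bigl(\wp v'-\tfrac{m+1}2\wp'v\bigr)\Bigr].
\]
With $u=e_m$ and $v=e_{m+1}$, four differentiations give
\[
\Psi_m^{(4)}=8m^2\wp u'v'+(6m^2+2m)\wp'u'v+(6m^2-2m)\wp'uv'+8m^2(m^2+1)\wp^2uv .
\]
This equals $4m(m+1)Q_++4m(m-1)Q_-$, where the ladder relations give, for $m\ge3$,
\begin{align*}
Q_+&:=\wp u'v'+\tfrac{m+1}2\wp'u'v+\tfrac m2\wp'uv'+m(m+1)\wp^2uv=4m(m+1)\,\Phi_{m+1},\\
Q_-&:=\wp u'v'-\tfrac m2\wp'u'v-\tfrac{m-1}2\wp'uv'+m(m-1)\wp^2uv=(4m^2-1)\,\Phi_{m-2}.
\end{align*}
Let a bar denote division of $\Phi_m$ or $\Psi_m$ by $(2m+1)!$. The two computations
become
\begin{align*}
\bar\Phi_m''&=\bar\Psi_{m-1}+32(2m+1)(m+1)^3(m+2)^2\,\bar\Psi_{m+2},\\
\bar\Psi_m^{(4)}&=\bar\Phi_{m-2}+32m^2(m+1)^3(2m+3)\,\bar\Phi_{m+1}.
\end{align*}
So the sequence $\bar\Psi_0=z,\ \bar\Phi_1,\ \bar\Psi_3,\ \bar\Phi_4,\ \bar\Psi_6,\ldots$
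satisfies~\eqref{chain}, with the coefficients $c_j$ of the theorem.

Finally, let $\phi=\wp-\zeta_\wp^2=\frac45z^4+\cdots$. Its derivative
$\wp'+2\zeta_\wp\wp$ solves Lam\'e's equation with $m=3$, so $\phi'=\frac{16}5e_3$.
Hence $(z\phi)''=\frac{16}5(2e_3+ze_3')=96\,\bar\Phi_1$, and the theorem follows.
\end{proof}

The function in Theorem~\ref{six} is meromorphic but not elliptic. Its numerators were
suggested by the $E_8$ symmetry of the sixth-order crystallographic operator
of~\cite{EFMV,ACL}. The proof above does not depend on those papers.

\section{Further connections}\label{connec-sec}

\subsection{Repeated permutations}
Conrad and Flajolet~\cite[\S5.3]{CF} showed that $r$--repeated permutations are counted
by polynomial fractions of degree $r$. For their two border conditions, the
coefficients are
\[
\begin{array}{ll}
b(n)=2(rn+1)^r,&a(n)=(rn-r+1)(rn+1)\prod_{j=0}^{r-2}(rn-j)^2,\\[1mm]
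b(n)=(rn)^r+(rn+1)^r,\qquad&a(n)=\prod_{j=0}^{r-1}(rn-j)^2 .
\end{array}
\]
For $r=3$ they reached Dixon's functions by \emph{polarization}, which adds terms of
lower degree to $b$.

\begin{corollary}
For every $r\ge3$, neither exponential generating function of $r$--repeated
permutations is tame. For $r=5$ and $r\ge7$, no polarization makes them tame.
\end{corollary}

\begin{proof}
The second assertion is Theorem~\ref{main}$(i)$. For the first, let $\mathsf B$ be the
Bernoulli polynomial of degree $r+1$. In $(0,1)$, the difference
$\mathsf B(y)-\mathsf B(0)$ vanishes only at $y=\frac12$, and only if $r$ is even. For
the first fraction, $(iii)$ requires $\mathsf B(1/r)=\mathsf B(0)$, which is false. For
the second, it requires $\mathsf B(2/r)=\mathsf B(0)$ and
$\mathsf B(3/r)=\mathsf B(1/r)$. The first equation forces $r=4$. The second then
fails, since $\mathsf B(\frac34)=-\mathsf B(\frac14)\ne0$.
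\end{proof}

\begin{Note}\label{lund}\emph{Higher Fermat curves.}
The obvious successors of Dixon's functions are Lundberg's solutions of $s'=c^{k-1}$,
$c'=-s^{k-1}$, with $s(0)=0$ and $c(0)=1$; see~\cite[Note~1]{CF}. For $k\ge3$ they
invert an Abelian integral of the first kind on a curve over $\Qb$. A rational function
of $s$ and $c$ over $\Qb$ can become singular only at its poles and at the zeros of the
differential. These are finitely many algebraic points of the curve, and at each of
them the function has a Puiseux expansion with algebraic coefficients. Such a function,
if regular at $0$, is therefore tame. So all the Fermat curves together contribute
nothing outside the finite list of Theorem~\ref{main}.
\end{Note}

\subsection{Stieltjes fractions}
The Stieltjes fractions of~\cite{CF} alternate between two cubic polynomials. This
cannot be avoided. Suppose that $c_n=c(n)$ for a single polynomial $c\in\Qb[n]$ of
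degree $r\ge3$, with $c(0)=0$ and no positive integer root. Then $a(n)=c(2n-1)c(2n)$
has the roots $0$ and $\frac12$. By Theorem~\ref{main}$(i)$ and $(ii)$, the generating
function can be tame only for $r=4$ or $r=6$.

\subsection*{Conclusion}
Polynomial fractions with meromorphic exponential generating functions exist in degrees
$1,2,3,4,6$ and in no other degree. From degree $3$ on they are finite in number, up to
scaling and translation. Two questions remain open here. We have not enumerated the
finite list, although $(ii)$ leaves only finitely many explicit candidates for the
numerators and~\eqref{nil} gives further tests. We have also used the algebraicity of
the coefficients in Proposition~\ref{tame}, and we do not know whether it can be
dispensed with.

\end{document}
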